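\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Filter}{Filter}
\DeclareMathOperator{\Score}{Score}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathfrak N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ec}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}

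\title{Minimax Optimal Robust Multi-Task PCA in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of principal eigenspaces from many tasks, when most of the eigenspaces are close to each other and a fraction of the tasks are arbitrary. Liu and Weng determined the minimax rate of the maximum error, up to a logarithm, for spiked models with bounded rank and bounded spike. They asked for optimal procedures in broader regimes and for polynomial-time algorithms. We answer both questions whenever the tasks are large enough for single-task PCA to be uniformly accurate in spectral norm. Our procedure runs in polynomial time and adapts to the similarity and contamination levels. It attains the minimax rate up to a constant factor for spiked models of any rank and spike size, for Gaussian tasks with unknown and unequal covariances, and for subgaussian tasks. In the last case optimality requires a further logarithmic condition on the sample size, part of which we show to be necessary. The main tool is a pair of Stein-corrected statistics that are exactly centered on every related task.
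\end{abstract}

\section{Introduction}

Principal component analysis (PCA) summarizes a distribution by the top $K$ eigenspace of its covariance matrix. When several sources of data have similar eigenspaces, each can benefit from the others, provided that the procedure copes with their differences and with sources that are corrupted.

Liu and Weng \cite{LW} formulated this problem as follows. There are $m$ tasks with $n$ observations each. A fraction $\epsilon$ of the tasks are arbitrary, and the eigenprojectors of the remaining, related, tasks lie within Frobenius distance $\delta$ of a common projector. For subgaussian data with condition number $\kappa$ and effective rank $r$, their main result \cite[Theorem 4.1]{LW} bounds the maximum error over the related tasks by a multiple of
\begin{equation}\label{eq:LW}
\kappa\sqrt{\frac{Kr}{nm}}+\delta\wedge\kappa\sqrt{\frac{K(r+\log m)}{n}}+\epsilon\kappa\sqrt{\frac{K(r+\log m)}{n}}+\frac{\sqrt K\kappa^2r}{n}.
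\end{equation}
The last term is a bias that vanishes under a symmetry assumption. In their lower bound for the spiked model, the contamination term contains neither $K$ nor $r$. A second estimator, based on matrix depth, closes this gap up to a $\log m$ factor when $K$ and the spike $\sigma$ are bounded \cite[Theorem 5.1]{LW}. It needs elliptical data and similar covariance matrices, and it comes with no polynomial-time guarantee. Two questions are left open there.
\begin{itemize}
\item \emph{Optimality}: what is the minimax rate for general rank and signal strength, and is there an optimal bound in terms of the effective rank?
\item \emph{Computation}: can the minimax rate be attained in polynomial time?
\end{itemize}
We address both under the condition $n\gtrsim\kappa^2(r+\log m)$. Our contributions are the following.
\begin{enumerate}
\item For the spiked model in dimension $d$, with any $1\le K<d$ and any $\sigma>0$, the minimax rate is
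\[
s\sqrt{\frac{K(d-K)}{m}}+\delta\wedge s\sqrt{K(d-K)+\log m}+\epsilon s,\qquad s^2=\frac{\sigma+1}{\sigma^2n}.
\]
For Gaussian tasks with unknown covariances, of which only the top eigenspaces need be similar, the rate has the same form with $s^2=\kappa^2/n$ and with $Kr$ in place of $K(d-K)$.
\item For subgaussian tasks with $Kn\gtrsim(r+\log m)\log(mn)$, we reduce the contamination term of \eqref{eq:LW} to $\epsilon\kappa\sqrt{K/n}$ and remove the bias term without any symmetry assumption. The resulting bound is minimax optimal. In particular, the factor $\sqrt K$ in the contamination term is necessary for subgaussian data, although it is absent for Gaussian data.
\item These rates are attained by a deterministic polynomial-time procedure that is given neither $\delta$ nor $\epsilon$.
\end{enumerate}

\subsection{Related Works}

\paragraph{Distributed and multi-task PCA.}
The bias in \eqref{eq:LW} comes from averaging local projectors, as analyzed in \cite{FWWZ}. For homogeneous, uncontaminated data it can be avoided by using several rounds of communication \cite{CLLY}. Charisopoulos and Damle \cite{CD} allow arbitrary node failures for a common eigenspace, and obtain a spectral-norm bound that scales as $\sqrt\epsilon$. From \cite{DW,LW} we keep the two-stage scheme in which local estimators are shrunk towards a robust center. What is new is the estimator of the center.

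\paragraph{Contaminated tasks and batches.}
The closest work outside PCA is that of Tian, Li and Avella Medina \cite{TLA}. They show that a dimension factor in the contamination term is unavoidable for broad families of penalized methods. For locally strongly convex risks with subgaussian gradients, they give a filtering algorithm that is optimal up to logarithms in a broad regime. Their adversary is stronger than the one here and in \cite{LW}, since it may select the outlier tasks after seeing the data. They calibrate the filter with within-task covariances, and related calibrations are used for untrusted batches of discrete data \cite{QV,JO}. We also use within-task variation, but through an exact identity. This avoids both the logarithms and the skewness term of order $1/n$ that appears for medians of task averages \cite{YCRB}.

\paragraph{Robust mean estimation.}
For an isotropic Gaussian mean under additive contamination, error $O(\epsilon)$ is attainable in polynomial time \cite{DKK18}, with a sample size that is optimal up to logarithms \cite{DKPP}. The optimal dimension-free bound is known for an estimator that is not efficient \cite{MZ}. Our aggregation step gives that bound in polynomial time under additive contamination with known covariance (Remark \ref{rem:mean}). We draw on several known tools: spectral filtering \cite{DKK17,ZJS}, outlier scores defined by a density matrix \cite{DHL}, online gradient ascent \cite{Zin}, Stein's identities \cite{Stein}, and PAC-Bayesian bounds with Gaussian perturbations \cite{CG,MZ}.

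\subsection{Notations and Organization}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends at most on the subgaussian constant $M$ below, and $a\asymp b$ if also $b\lesssim a$. The constants $C,c>0$ may change from line to line. The norm of a Euclidean space is $|\cdot|$; for matrices this is the Frobenius norm $\|\cdot\|_F$. The operator norm is $\|\cdot\|$, and $x\otimes x$ is the operator $u\mapsto\ip{u,x}x$. For $N\succeq0$ put $\ip{x,y}_N=\ip{x,Ny}$ and $|x|_N^2=\ip{x,x}_N$. Also $[A,B]=AB-BA$, $\sym A=(A+A^T)/2$, and $P_\perp=I-P$ for a projector $P$. Closed balls are denoted by $\mathbb B(x,\lambda)$, and $\Proj$ is Euclidean projection onto a convex set. Scalar functions act on symmetric matrices through their eigenvalues.

Section \ref{sec:setup} describes the models and Section \ref{sec:method} the procedure. Section \ref{sec:theory} states the upper and lower bounds, Section \ref{sec:disc} lists what remains open, and Section \ref{sec:proofs} contains the proofs.

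\section{Problem setup}\label{sec:setup}

Task $i\in[m]$ provides a matrix $X_i\in\R^{n\times d}$. There is an unknown, nonrandom set $\Sc\subseteq[m]$ of related tasks. The matrices $X_i$, $i\in\Sc$, are independent, and the rows of $X_i$ are i.i.d.\ with mean zero and covariance $\Sigma_i$. The other matrices are arbitrary and may depend on the data of the related tasks. Fix $1\le K<d$, and let $P_i$ be the orthogonal projector onto the top $K$ eigenspace of $\Sigma_i$.

\begin{assumption}\label{as:sim}
We have $|\Sc^c|\le\epsilon m$, and $\max_{i\in\Sc}\|P_i-P_0\|_F\le\delta$ for some orthogonal projector $P_0$ of rank $K$.
\end{assumption}

\begin{assumption}\label{as:dist}
Let $\gamma_i$ be the gap between the $K$th and $(K+1)$th eigenvalues of $\Sigma_i$. For $i\in\Sc$ we have $\|\Sigma_i\|/\gamma_i\le\kappa$ and $\tr\Sigma_i/\|\Sigma_i\|\le r$, where $r\le d$. The rows $x$ of the related tasks follow one of three models, each with a noise scale $s$ and an effective dimension $\beta$:
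\begin{center}
\begin{tabular}{llcc}
\toprule
Model & Distribution & $s^2$ & $\beta$\\
\midrule
I (subgaussian) & $\|u^Tx\|_{\psi_2}\le M(u^T\Sigma_iu)^{1/2}$ for all $u$ & $K\kappa^2/n$ & $r$\\
II (Gaussian) & $\mathcal N(0,\Sigma_i)$ & $\kappa^2/n$ & $Kr$\\
III (spiked) & $\mathcal N(0,\sigma P_i+I_d)$ & $(\sigma+1)/(\sigma^2n)$ & $K(d-K)$\\
\bottomrule
\end{tabular}
\end{center}
In Model III we take $\kappa=(\sigma+1)/\sigma$ and $r=(d+K\sigma)/(\sigma+1)$.
\end{assumption}

Model I is the setting of \eqref{eq:LW}, and Model III is that of the lower bounds in \cite{LW}. The rate that we shall identify is
\begin{equation}\label{eq:rate}
\mathcal R=s\sqrt{\beta/m}+\delta\wedge s\sqrt{\beta+\log m}+\epsilon s .
\end{equation}

\section{Methodology}\label{sec:method}

Let $H$ be the space of symmetric $d\times d$ matrices, and let $p=\dim H$. Each task turns its data into two maps on $H$, which are then aggregated across tasks.

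\subsection{Local maps}

Fix a task and drop its index. Take three disjoint blocks of $k=\lfloor n/3\rfloor$ rows, with empirical second-moment matrices $\hat\Sigma_0,\hat\Sigma_1,\hat\Sigma_2$. Let $x_1,\dots,x_k$ be the rows of block 1. Let $(\mu_a,v_a)$ be the eigenpairs of $\hat\Sigma_0$ in decreasing order, and let $\hat P$ be its top $K$ projector. Define
\[
L(A)=\sum_{a\le K<b}\frac{v_b^TAv_a}{\mu_a-\mu_b}(v_av_b^T+v_bv_a^T),\qquad B(x,y)=L(xy^T-yx^T),
\]
with $L=0$ if $\mu_K=\mu_{K+1}$. The first map is a Newton-type update for the eigenprojector:
\begin{equation}\label{eq:F}
F(q)=\hat P+L\big([\hat\Sigma_1-\hat\Sigma_0,q]\big)+\sym\big((I-2\hat P)\,h(q-\hat P)\big),\qquad h(x)=x^2\wedge40^{-2}.
\end{equation}
For a related task with projector $P$, we will show that $F$ is a contraction and that $F(P)-P$ is exactly a sum of independent centered terms. The second map returns a finite family of elements of $H$ that describes the variability of this sum:
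\begin{equation}\label{eq:Z}
Z(q)=\begin{cases}
\big(k^{-1}B(x_j,qx_j)\big)_{j\le k}&\text{in Model I},\\[2pt]
\big(k^{-1}B((I-\bar q)\Omega^{1/2}e_l,\ \bar qx_j)\big)_{j\le k,\,l\le d}&\text{in Models II and III}.
\end{cases}
\end{equation}
Here $(e_l)$ is the standard basis, $\bar q$ is $q$ with its eigenvalues clipped to $[0,1]$, and $\Omega$ equals $\hat\Sigma_2$ in Model II and $I_d$ in Model III.

\subsection{Aggregation}

\paragraph{A coarse step.}
The routine $\Filter(y_1,\dots,y_m)$ is a standard spectral filter. It starts from weights $w_i=1$ and repeats the following while $\sum_iw_i\ge m/2$. Record the weighted mean $\mu_w$ and the top eigenvalue $\lambda_w$ of the weighted covariance, both normalized by $\sum_iw_i$. Stop if $\lambda_w=0$. Otherwise take a top unit eigenvector $v$, put $c_i=\ip{v,y_i-\mu_w}^2$, and multiply $w_i$ by $1-c_i/\max_{j:w_j>0}c_j$. Each pass sets a weight to zero. The output is the recorded mean with the smallest $\lambda_w$.

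\paragraph{Stein-corrected statistics.}
Consider the set of operators on $H$
\[
\Nc=\{N_0+\beta^{-1}I:\ N_0\succeq0,\ \tr N_0=1\}.
\]
For $W\succeq0$ let $\nu(W)=\max_{N\in\Nc}\ip{W,N}=\|W\|+\tr W/\beta$. For a family $z=(z_j)$ in $H$ let $\nu(z)=\nu(\sum_jz_j\otimes z_j)$. Then $\sqrt\nu$ is a norm on families, and $\nu(z)\le2\sum_j|z_j|^2$ because $\beta\ge1$.

Set $\omega=1$ in Model I and $\omega=0$ otherwise. For $y\in H$, a family $z$, and a smooth $f:H\to\R$, put
\[
\Tc_{y,z}f=f(y)y-\sum_jz_j\int_0^1\ip{\nabla f(y-\omega vz_j),z_j}\,dv .
\]
The integral equals $f(y)-f(y-z_j)$ if $\omega=1$, and $\ip{\nabla f(y),z_j}$ if $\omega=0$. For $N\in\Nc$ define a weight function $g_N$, a vector $\varphi_N$ and a symmetric operator $\Psi_N$ by
\[
g_N(y)=\frac1{1+|y|_N^2},\qquad \varphi_N(y,z)=\Tc_{y,z}g_N,\qquad \ip{u,\Psi_N(y,z)u}=\big\langle u,\Tc_{y,z}\big(\ip{u,\cdot}g_N\big)\big\rangle .
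\]
Thus $\varphi_N$ and $\Psi_N$ are corrected versions of $g_N(y)y$ and $g_N(y)y\otimes y$. The corrections make both exactly centered for a related task at its true projector.

\paragraph{A fine step.}
The routine $\Score\big((y_i,z_i)_{i\le m}\big)$ retains the indices $\mathcal I=\{i:\nu(z_i)\le1\}$. With $T=\lceil\beta^2pm\rceil$ and any fixed $N_1\in\Nc$, it computes
\[
G_l=\frac1m\sum_{i\in\mathcal I}\Psi_{N_l}(y_i,z_i),\qquad N_{l+1}=\Proj_{\Nc}\Big(N_l+\frac{\sqrt m}TG_l\Big),\qquad l\le T,
\]
and returns $(mT)^{-1}\sum_{l\le T}\sum_{i\in\mathcal I}\varphi_{N_l}(y_i,z_i)$.

The related tasks nearly cancel in $G_l$, so $G_l$ measures the weighted second moment of the outliers alone. Since $g_N(y)|y|_N^2\le1$, the outliers contribute at most $C\epsilon$ to $\ip{G_l,N_l}$. Gradient ascent extends this bound to all directions, on average over $l$. By Cauchy--Schwarz, the outliers then move the output by only $O(\epsilon)$, apart from sampling error.

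Algorithm \ref{alg} combines these steps. Its third line is the soft-thresholding rule of \cite{DW,LW}, written as a projection.

\begin{algorithm}[h]
\caption{Stein-corrected multi-task PCA}\label{alg}
\KwIn{$\tau>0$, $\beta\ge1$, $t\ge1$. Set $T_1=\lceil\log_2(2+\sqrt K/\tau)\rceil$, $\lambda=4\tau\sqrt{\beta+\log m+t}$, and $a=C_2\tau$ for a large absolute constant $C_2$.}
From $q=0$, repeat $T_1$ times: $q\leftarrow\Filter(F_1(q),\dots,F_m(q))$. Call the result $q_0$.\\
From $q=q_0$, repeat $\lceil\log_2m\rceil$ times:
$q\leftarrow\Proj_{\mathbb B(q_0,72\tau)}\Big(q+a\Score\big(\big(\tfrac{F_i(q)-q}{a},\tfrac{Z_i(q)}a\big)_{i\le m}\big)\Big)$. Call the result $\tilde A$.\\
Obtain $\hat A_i$ by applying $F_i$ to $0$ a total of $T_1$ times, and put $\tilde A_i=\Proj_{\mathbb B(\hat A_i,\lambda)}\tilde A$.\\
Output the top $K$ eigenprojector $\tilde P_i$ of $\tilde A_i$, for $i\in[m]$.
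\end{algorithm}

Projection onto $\Nc$ takes one eigendecomposition and one projection onto a simplex. Since $\beta,p\le d^2$, the algorithm uses a number of arithmetic operations and symmetric eigendecompositions that is polynomial in $m,n,d$ and $\log(2+1/\tau)$.

\section{Theory}\label{sec:theory}

\subsection{Convergence rate}

For $t\ge1$ write $\ell=\log m+t$. Put $s_*=s$ in Models II and III, and
\[
s_*^2=s^2\Big(1+\frac{(r+\ell)(\ell+\log n)}{Kn}\Big)\quad\text{in Model I}.
\]

\begin{theorem}\label{thm:upper}
There are constants $C_0,C_1$, depending only on $M$, with the following property. Suppose that Assumptions \ref{as:sim} and \ref{as:dist} hold, $\epsilon\le1/4$, and
\begin{equation}\label{eq:n}
n\ge C_0\kappa^2(r+\ell).
\end{equation}
Then, with probability at least $1-Ce^{-t}$, Algorithm \ref{alg} with $\tau=C_1s_*$ satisfies
\[
\max_{i\in\Sc}\|\tilde P_i-P_i\|_F\lesssim s_*\sqrt{\frac{\beta+t}m}+\delta\wedge s_*\sqrt{\beta+\log m+t}+\epsilon s_* .
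\]
\end{theorem}

The proof is in Sections \ref{sec:agg} and \ref{sec:pfupper}. We make three comments.
\begin{itemize}
\item For fixed $t$, the bound is of order $\mathcal R$ in Models II and III. The same is true in Model I if
\begin{equation}\label{eq:extra}
Kn\gtrsim(r+\log m)\log(mn),
\end{equation}
and the bound then reads
\[
\kappa\sqrt{\frac{Kr}{nm}}+\delta\wedge\kappa\sqrt{\frac{K(r+\log m)}n}+\epsilon\kappa\sqrt{\frac Kn}.
\]
Without \eqref{eq:extra}, the loss is at most a factor of order $\sqrt{1+\log(mn)/K}$.
\item As in \cite{LW}, the tuning uses $M,\kappa,r$ (or $\sigma$), but not $\delta$ or $\epsilon$. No lower bound on $m$ is needed. In Model III with a large spike, \eqref{eq:n} allows $n\ll d$.
\item The bound \eqref{eq:LW} assumes $n\gtrsim\sqrt K\kappa^2r+\log m$. Condition \eqref{eq:n} drops the factor $\sqrt K$, but it has $\kappa^2\log m$ in place of $\log m$. It is the usual condition for all single-task estimators to be simultaneously accurate in spectral norm.
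\end{itemize}

\subsection{Minimax lower bounds}

\begin{theorem}\label{thm:lower}
Suppose that $\epsilon\le1/4$ and that \eqref{eq:n} holds with $t=1$. In Models I and II suppose also that $\kappa\ge4$, $r\ge2K$ and $M\ge3$. There is an absolute constant $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] In each of the three models,
\[
\inf_{\{\check P_i\}}\ \sup_{\Pb}\ \Pb\Big(\max_{i\in\Sc}\|\check P_i-P_i\|_F\ge c\mathcal R\Big)\ge\frac14,
\]
where the infimum is over all estimators and the supremum is over all laws satisfying Assumptions \ref{as:sim} and \ref{as:dist}.
\item[(ii)] In Model I with $\epsilon>0$, the same holds with $\mathcal R$ replaced by $\epsilon\kappa\log(n/\epsilon)/n$.
\end{itemize}
\end{theorem}

The proof, in Section \ref{sec:pflower}, uses only outliers that are independent of the related tasks, and related projectors at pairwise distance at most $\delta$. Hence $\mathcal R$ is also the minimax rate over the class $\mathcal M(\delta,\epsilon,\sigma)$ of \cite{LW}. For Model III with $K\le d/C$, all terms except the one with $\log m$ are already in \cite[Theorem 4.2]{LW}.

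\begin{remark}\label{rem:nec}
The rate $\mathcal R$ is not attainable in Model I under \eqref{eq:n} alone. Take $\delta=0$, $\epsilon=m^{-1/4}$ and $\log^2m/(Kn)\to\infty$, which \eqref{eq:n} permits. Then $\mathcal R\asymp\epsilon\kappa\sqrt{K/n}$, and the bound in (ii) exceeds it by a factor of order $\log m/\sqrt{Kn}$. So the part $Kn\gtrsim\log^2m$ of \eqref{eq:extra} is necessary.
\end{remark}

\section{Discussions}\label{sec:disc}

Under \eqref{eq:n}, the minimax rate in the Gaussian and spiked models is attained in polynomial time with no logarithmic loss. The same holds for subgaussian tasks under \eqref{eq:extra}.

Several questions remain. When \eqref{eq:extra} fails, our bounds for Model I may differ by a factor $\sqrt{1+\log(mn)/K}$. We do not treat tasks too small for \eqref{eq:n}, and we use common values of $n,\kappa,r$ for all tasks. The proof needs $\Sc$ to be chosen independently of the data; otherwise statistical query lower bounds for mean estimation \cite{DKS} suggest that efficient algorithms lose a logarithmic factor. Finally, we have not optimized the constants or the running time, and we make no claim about practical performance.

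\section{Proofs of technical results}\label{sec:proofs}

\subsection{A general bound for the aggregation step}\label{sec:agg}

In this subsection $H$ is any Euclidean space of dimension $p$, the maps $F_i,Z_i$ are random, and all constants are absolute. Let $\theta$ and $\theta_i$, $i\in\Sc$, be fixed points of norm at most $\sqrt K$ with $|\theta_i-\theta|\le\delta$. Put $\xi_i=F_i(\theta_i)-\theta_i$ and $z_i^\circ=Z_i(\theta_i)$. Suppose that there are random operators $W_i\succeq0$ such that the triples $(\xi_i,z_i^\circ,W_i)$, $i\in\Sc$, are independent and satisfy:
\begin{itemize}
\item[(H1)] $\E\,\Tc_{\xi_i,z_i^\circ}f=0$ for every $C^1$ function $f$ whose gradient grows at most linearly;
\item[(H2)] $\big\||\xi_i|_N^2+\sum_j|z_{ij}^\circ|_N^2\big\|_{L^3}\le\tau^2$ for every $N\in\Nc$;
\item[(H3)] $\E\exp\big(\ip{u,\xi_i}-\ip{u,W_iu}/2\big)\le1$ for every $u\in H$.
\end{itemize}
Let $\Ec$ be the event that, for all $i\in\Sc$, the map $F_i$ is $\frac1{10}$-Lipschitz and
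\begin{equation}\label{eq:E}
\nu(W_i)\le\tau^2,\qquad\nu(z_i^\circ)\le\tau^2,\qquad\sum_j|Z_{ij}(q)-z_{ij}^\circ|^2\le|q-\theta_i|^2\quad\text{for all }q\in H.
\end{equation}
Write $\alpha=\sqrt{(\beta+t)/m}$.

\begin{proposition}\label{prop:agg}
If $|\Sc^c|\le\epsilon m$ with $\epsilon\le1/4$, then with probability at least $\Pb(\Ec)-6e^{-t}$,
\[
|\tilde A-\theta|\lesssim\delta+\tau(\alpha+\epsilon),\qquad\max_{i\in\Sc}|\tilde A_i-\theta_i|\lesssim\tau(\alpha+\epsilon)+\delta\wedge\lambda.
\]
\end{proposition}

\subsubsection{Useful lemmas}

We use two standard facts. First, $e^{x-x_+^2/2}\le1+x+x^2/2$ for all real $x$. Hence every centered $f\in L^2$ satisfies
\begin{equation}\label{eq:exp}
\E\exp\big(f-f_+^2/2-\E f^2/2\big)\le1;
\end{equation}
see \cite{Del} for inequalities of this type. Second, let $\Phi(w)$ be a jointly measurable random function with $\E e^{\Phi(w)}\le1$ for every $w$, and let $\pi_0$ be a fixed probability measure. Markov's inequality for $\int e^\Phi d\pi_0$ and the variational formula for entropy show that, with probability at least $1-e^{-t}$,
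\begin{equation}\label{eq:pb}
\int\Phi\,d\pi\le\KL(\pi\,|\,\pi_0)+t\quad\text{for all probability measures }\pi .
\end{equation}

\begin{lemma}\label{lem:norm}
On $\Ec$, outside an event of probability $3e^{-t}$,
\[
\nu\big((\xi_i)_{i\in\Sc}\big)\le8\tau^2m(1+\alpha^2),\qquad\max_{i\in\Sc}|\xi_i|\le2\tau\sqrt{\beta+\log m+t}.
\]
\end{lemma}

\begin{proof}
By (H3) and independence, \eqref{eq:pb} applies for each fixed $x>0$ to
\[
\Phi=x\sum_i\ip{u_i,\xi_i}-\frac{x^2}2\sum_i\ip{u_i,W_iu_i}.
\]
First take $u_i=c_iu$ with $(c,u)\in\R^{\Sc}\times H$. Let $\pi_0=\mathcal N(0,I/m)\otimes\mathcal N(0,I/\beta)$, and let $\pi$ be its shift by a pair of unit vectors $(c^0,u^0)$. The divergence is $(m+\beta)/2$, and on $\Ec$ the $\pi$-mean of $\sum_i\ip{u_i,W_iu_i}$ is at most $2\tau^2$. Choosing the best $x$ and maximizing over $(c^0,u^0)$ gives $\|\sum_{\Sc}\xi_i\otimes\xi_i\|\le2\tau^2(m+\beta+2t)$.

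Next fix $J\subseteq\Sc$ and restrict the sums to $J$. Take $\pi_0=\mathcal N(0,I/(\beta|J|))$ on $H^J$ and its shifts by unit vectors. The same computation gives $\sum_J|\xi_i|^2\le2\tau^2(\beta|J|+2t)$. Apply this to $J=\Sc$, and to each singleton with $t+\log m$ in place of $t$.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $\alpha\le1$ and $a\ge\tau$, and put $(y_i^*,z_i^*)=(\xi_i/a,z_i^\circ/a)$. On the event of Lemma \ref{lem:norm}, outside a further event of probability $3e^{-t}$, the averages $\bar\varphi_N=m^{-1}\sum_{\Sc}\varphi_N(y_i^*,z_i^*)$ and $\bar\Psi_N=m^{-1}\sum_{\Sc}\Psi_N(y_i^*,z_i^*)$ satisfy
\begin{equation}\label{eq:clean}
|\bar\varphi_N|\le C\alpha,\qquad\ip{\bar\Psi_N,N'}\ge-C\alpha,\qquad\ip{\bar\Psi_N,N}\le C\alpha\qquad\text{for all }N,N'\in\Nc.
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta=(\zeta_1,\zeta_2)\in H^2$ put $|x|_\zeta^2=\ip{\zeta_1,x}^2+\ip{\zeta_2,x}^2$ and $g_\zeta(x)=\exp(-|x|_\zeta^2/2)$. For a pair $(y,z)$ define
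\[
f^{(1)}=\ip{u,\Tc_{y,z}g_\zeta},\qquad f^{(2)}=\big\langle u,\Tc_{y,z}(\ip{u,\cdot}g_\zeta)\big\rangle .
\]
The parameter is $(\zeta_1,\zeta_2,u)$, with $\pi_0=\mathcal N(0,I/\beta)^{\otimes3}$. We use product measures $\pi$ under which $\zeta_1,\zeta_2\sim\mathcal N(0,N)$, and $u$ has law $\mathcal N(0,N')$ or $\mathcal N(u_0,I/\beta)$ with $|u_0|=1$. In the second case put $N'=u_0\otimes u_0+I/\beta$, so that always $\E_\pi u\otimes u=N'\in\Nc$. Each factor has divergence at most $\beta/2$ from $\mathcal N(0,I/\beta)$. Since $\E_\pi g_\zeta=g_N$ and $\Tc$ is linear, we have $\E_\pi f^{(2)}=\ip{\Psi_N,N'}$, and in the second case $\E_\pi f^{(1)}=\ip{u_0,\varphi_N}$.

Let $f$ be one of $f^{(1)},-f^{(2)},f^{(2)}$, and let $f_i$ be its value at $(y_i^*,z_i^*)$. By (H1), $f_i$ is centered for each value of the parameter. Apply \eqref{eq:exp} to $\alpha f_i$ and then use \eqref{eq:pb}. With probability at least $1-e^{-t}$, for all $\pi$ as above,
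\[
\sum_{\Sc}\E_\pi f_i\le\frac{3\beta/2+t}\alpha+\frac\alpha2\sum_{\Sc}\E_\pi\big[(f_i)_+^2+\E f_i^2\big].
\]
It remains to bound the last sum by $Cm$. For $f=f^{(2)}$ we need this only when $N'=N$.

Put $U=1+\sum_j(\ip{u,z_j}^2+|z_j|_\zeta^2)$ and $R=U|\ip{u,y}|+2U^{3/2}$. From $0\le g_\zeta\le1$ and $|\ip{\nabla g_\zeta,x}|\le|x|_\zeta$ we get
\[
|f^{(1)}|\le R,\qquad|f^{(2)}-g_\zeta(y)\ip{u,y}^2|\le R .
\]
Let $\bar U=\E_\pi U=1+\sum_j(|z_j|_{N'}^2+2|z_j|_N^2)$. The equivalence of moments of Gaussian polynomials gives
\[
\E_\pi R^2\lesssim\bar U^2|y|_{N'}^2+\bar U^3,\qquad\E_\pi\big[g_\zeta(y)^2\ip{u,y}^4\big]\lesssim g_N(y)|y|_{N'}^4 .
\]
By Fubini's theorem and (H2), $\E_\pi\E f_i^2\lesssim1$. On $\Ec$ we have $\bar U\le4$. For $f=f^{(1)}$ and $f=-f^{(2)}$ we have $f_+\le R$, so $\E_\pi(f_i)_+^2\lesssim1+|y_i^*|_{N'}^2$. For $f=f^{(2)}$ and $N'=N$ the same bound holds, because $g_N(y)|y|_N^4\le|y|_N^2$. Finally, $\sum_{\Sc}|y_i^*|_{N'}^2\le16m$ by Lemma \ref{lem:norm}.
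\end{proof}

\subsubsection{Deterministic analysis}

The first lemma is the usual analysis of the filter \cite{DKK17,ZJS}.

\begin{lemma}\label{lem:filter}
If $|\Sc^c|\le m/4$ and $\varsigma^2=\|m^{-1}\sum_{\Sc}(y_i-\theta)\otimes(y_i-\theta)\|$, then $|\Filter(y_1,\dots,y_m)-\theta|\le5\varsigma$.
\end{lemma}

\begin{proof}
Consider weights of total mass $w_+\ge m/2$. Let $o\le1/2$ be the share of the mass on $\Sc^c$, and let $\mu_{\Sc}$ be the weighted mean over $\Sc$. Splitting the covariance into its parts within and between the two groups gives $(1-o)|\mu_w-\mu_{\Sc}|^2\le o\lambda_w$.

Suppose that $\sum_{\Sc}(1-w_i)\le\sum_{\Sc^c}(1-w_i)=:x$, as holds at the start. Then $w_+\ge m-2x\ge m/2$ and $o\le(m/4-x)/(m-2x)\le1/4$. Therefore
\[
\sum_{\Sc}w_ic_i\le m\varsigma^2+ow_+\lambda_w\le w_+(2\varsigma^2+\lambda_w/4).
\]
If $\lambda_w>8\varsigma^2$, this is less than half of $\sum_iw_ic_i=w_+\lambda_w$, so the update preserves the supposition. As each pass sets a weight to zero, some recorded iterate has $\lambda_w\le8\varsigma^2$. The selected iterate thus satisfies $|\mu_w-\mu_{\Sc}|\le\sqrt8\,\varsigma$. Its mass on $\Sc$ is at least $m/4$, so $|\mu_{\Sc}-\theta|\le2\varsigma$.
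\end{proof}

\begin{lemma}\label{lem:point}
Let $N,N'\in\Nc$ and $\nu(z)\le1$, and evaluate $\varphi_N,\Psi_N$ at $(y,z)$.
\begin{itemize}
\item[(i)] We have $|\varphi_N-g_N(y)y|\le C$, $\|\Psi_N\|\le C\beta$, and
\[
\tfrac12g_N(y)|y|_{N'}^2-C\le\ip{\Psi_N,N'}\le2g_N(y)|y|_{N'}^2+C .
\]
\item[(ii)] Suppose also that $\nu(z)\lesssim b^2$ with $b\le1$. Let $\partial$ be the derivative with respect to $(y,z)$ in a direction $(\eta,\Delta)$ with $|\eta|^2+\sum_j|\Delta_j|^2\lesssim\rho^2$. Then for every unit vector $u$,
\[
|\partial\ip{u,\varphi_N}-\ip{u,\eta}|\lesssim\rho\big(b+|y|_N+|\ip{u,y}|\big),\qquad|\partial\ip{\Psi_N,N'}|\lesssim\rho\big(b+|y|_{N'}+|y|_{N'}^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=g_N$ and $y_j=y-\omega vz_j$. By definition,
\begin{align}
\ip{u,\varphi_N}&=g(y)\ip{u,y}-\int_0^1\sum_j\ip{u,z_j}\ip{\nabla g(y_j),z_j}\,dv,\label{eq:phi}\\
\ip{\Psi_N,N'}&=g(y)|y|_{N'}^2-\int_0^1\sum_j\Big(g(y_j)|z_j|_{N'}^2+\ip{y_j,z_j}_{N'}\ip{\nabla g(y_j),z_j}\Big)dv.\label{eq:psi}
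\end{align}
We have $|x|_N\le\sqrt2|x|$, and direct calculation gives
\[
1-g(y)\le|y|_N,\qquad|\ip{\nabla g(y),x}|\le g(y)|x|_N,\qquad|\nabla^2g(y)(x,x')|\le4|x|_N|x'|_N .
\]
The middle inequality and $|z_j|_N\le1$ imply $g(y_j)\le e\,g(y)$.

(i) By Cauchy--Schwarz, the integral in \eqref{eq:phi} is $O(1)$ and the one in \eqref{eq:psi} is $O(1+g(y)|y|_{N'})$. Since $g\le1$, the first and third claims follow. The same calculation applies with $u\otimes u$ in place of $N'$. As $g(y)|y|^2\le\beta$, it gives the second claim.

(ii) The leading terms of \eqref{eq:phi} and \eqref{eq:psi} have derivatives
\[
g\ip{u,\eta}+\ip{u,y}\ip{\nabla g,\eta}\qquad\text{and}\qquad2g\ip{y,\eta}_{N'}+|y|_{N'}^2\ip{\nabla g,\eta},
\]
which satisfy the stated bounds. Each summand under the integrals is bilinear in $(z_j,z_j)$, with coefficients depending on $y_j$. By Cauchy--Schwarz, differentiating a factor $z_j$ contributes in total $O(b\rho)$ in \eqref{eq:phi} and $O(b\rho(1+|y|_{N'}))$ in \eqref{eq:psi}. Since $|\partial y_j|\lesssim\rho$, differentiating $y_j$ contributes the same amounts with $b^2$ in place of $b$.
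\end{proof}

\begin{lemma}\label{lem:score}
Let $\rho\le b\le1/3$. Suppose that the pairs $(y_i^*,z_i^*)$, $i\in\Sc$, satisfy \eqref{eq:clean}, $\nu(z_i^*)\le b^2$ and $\nu((y_i^*)_{i\in\Sc})\le b^2m$. For $i\in\Sc$ let $(y_i,z_i)=(y_i^*+\eta_i,z_i^*+\Delta_i)$, where $|\eta_i|\le2\rho$ and $\sum_j|\Delta_{ij}|^2\le\rho^2$. Let the other pairs be arbitrary. Then
\[
\Big|\Score\big((y_i,z_i)_{i\le m}\big)-\frac1m\sum_{\Sc}\eta_i\Big|\lesssim\epsilon+\alpha+b\rho .
\]
\end{lemma}

\begin{proof}
Along the segments from $(y_i^*,z_i^*)$ to $(y_i,z_i)$, each second component has $\sqrt\nu\le3b\le1$, and the family of first components has $\nu\lesssim b^2m$. In particular $\Sc\subseteq\mathcal I$. Integrate Lemma \ref{lem:point}(ii) along these segments, average over $\Sc$, and use \eqref{eq:clean}. With $\alpha'=\alpha+b\rho$ we obtain, for all $N,N'\in\Nc$,
\begin{gather}
\Big|\frac1m\sum_{\Sc}\big(\varphi_N(y_i,z_i)-\eta_i\big)\Big|\le C\alpha',\label{eq:in1}\\
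\frac1m\sum_{\Sc}\ip{\Psi_N(y_i,z_i),N'}\ge-C\alpha',\qquad\frac1m\sum_{\Sc}\ip{\Psi_N(y_i,z_i),N}\le C\alpha'.\label{eq:in2}
\end{gather}
Let $O=\mathcal I\setminus\Sc$. For $i\in O$, Lemma \ref{lem:point}(i) gives $\ip{\Psi_N(y_i,z_i),N}\le C$. Together with \eqref{eq:in2}, this shows that $\ip{G_l,N_l}\le C(\epsilon+\alpha')$ for every $l$.

Write $x=\sqrt m/T$ for the step size. Since projection onto $\Nc$ is a contraction,
\[
\|N_{l+1}-N'\|_F^2\le\|N_l-N'\|_F^2-2x\ip{G_l,N'-N_l}+x^2\|G_l\|_F^2 .
\]
Here $\|N_1-N'\|_F^2\le2$ and $\|G_l\|_F^2\lesssim\beta^2p$. Summing over $l$ gives $T^{-1}\sum_l\ip{G_l,N'-N_l}\le Cm^{-1/2}\le C\alpha$. Hence $T^{-1}\sum_l\ip{G_l,N'}\le C(\epsilon+\alpha')$ for every $N'\in\Nc$.

Take $N'=u\otimes u+I/\beta$ with $|u|=1$. The lower bounds in \eqref{eq:in2} and in Lemma \ref{lem:point}(i) now give
\[
\frac1{mT}\sum_l\sum_{i\in O}g_{N_l}(y_i)\ip{u,y_i}^2\lesssim\epsilon+\alpha' .
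\]
By Cauchy--Schwarz and $|O|\le\epsilon m$,
\[
\Big|\frac1{mT}\sum_l\sum_{i\in O}g_{N_l}(y_i)y_i\Big|\lesssim\sqrt{\epsilon(\epsilon+\alpha')}\le\epsilon+\alpha' .
\]
Replacing $g_{N_l}(y_i)y_i$ by $\varphi_{N_l}(y_i,z_i)$ costs $O(\epsilon)$. Adding \eqref{eq:in1} proves the lemma.
\end{proof}

\subsubsection{Completion of the proof of Proposition \ref{prop:agg}}

Work on the event of Lemma \ref{lem:norm} and, if $\alpha\le1$, on that of Lemma \ref{lem:clean}. Everything below is deterministic, so the iterates may depend on the data in any way.

\emph{Line 1.} For $i\in\Sc$ and any $q$, we have $|F_i(q)-\theta-\xi_i|\le1.1\delta+0.1|q-\theta|$. So Lemma \ref{lem:filter} applies with $\varsigma\le3\tau(1+\alpha)+1.1\delta+0.1|q-\theta|$. One pass therefore has error at most $\frac12|q-\theta|+15\tau(1+\alpha)+5.5\delta$, and
\begin{equation}\label{eq:q0}
|q_0-\theta|\le\tau+30\tau(1+\alpha)+11\delta .
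\end{equation}

\emph{Line 2.} If $\delta>\tau$ or $\alpha>1$, the first claim follows from \eqref{eq:q0} and $|\tilde A-q_0|\le72\tau$. Otherwise $\theta\in\mathbb B(q_0,72\tau)$. For $q$ in this ball put
\[
\rho=\frac{|q-\theta|+\delta}a\le b:=\frac{145}{C_2}.
\]
For $i\in\Sc$, the input to $\Score$ is $(y_i^*+\eta_i,z_i^*+\Delta_i)$, where
\[
a\eta_i=\theta_i-q+F_i(q)-F_i(\theta_i),\qquad a\Delta_i=Z_i(q)-z_i^\circ .
\]
By the definition of $\Ec$ and Lemmas \ref{lem:norm} and \ref{lem:clean}, the hypotheses of Lemma \ref{lem:score} hold for large $C_2$. Moreover $|a\eta_i-(\theta-q)|\le\delta+a\rho/10$. Consequently,
\[
|q+a\Score-\theta|\le\epsilon|q-\theta|+\delta+\big(\tfrac1{10}+Cb\big)(|q-\theta|+\delta)+Ca(\epsilon+\alpha).
\]
The constant $C$ does not depend on $C_2$, so we may fix $C_2$ with $Cb\le1/10$. The right side is then at most $\frac12|q-\theta|+C'(\delta+\tau(\epsilon+\alpha))$. Projection onto the ball does not increase the distance to $\theta$. After $\lceil\log_2m\rceil$ passes the initial error contributes at most $72\tau/m\le72\tau\alpha$, which proves the first claim.

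\emph{Line 3.} Since $|F_i(q)-\theta_i|\le|\xi_i|+|q-\theta_i|/10$, we have $|\hat A_i-\theta_i|\le\tau+\frac{10}9|\xi_i|\le\lambda$. Thus $\theta_i\in\mathbb B(\hat A_i,\lambda)$, and $|\tilde A_i-\theta_i|\le|\tilde A-\theta_i|\wedge2\lambda$. This proves the second claim.\qed

\begin{remark}\label{rem:mean}
Let $y_i\sim\mathcal N(\theta,\Gamma)$, $i\in\Sc$, be independent, with $\Gamma$ known. Take $F_i\equiv y_i$, let $Z_i$ be the columns of $\Gamma^{1/2}$, and set $\omega=0$, $W_i=\Gamma$, $\beta=\tr\Gamma/\|\Gamma\|$ and $\tau^2=C\|\Gamma\|$. Then (H1)--(H3) hold and $\Ec$ is sure. No bound on $|\theta|$ is needed, because the maps are constant. Proposition \ref{prop:agg} gives a polynomial-time estimator with error of order $\sqrt{\tr\Gamma/m}+\sqrt{\|\Gamma\|}\,(\sqrt{t/m}+\epsilon)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pfupper}

We check the conditions of Proposition \ref{prop:agg} with $\theta=P_0$ and $\theta_i=P_i$. Fix a related task and drop its index. The maps \eqref{eq:F} and \eqref{eq:Z} are invariant under scaling of the data in Models I and II, but we keep $\|\Sigma\|$ explicit where Model III is involved. Each event used below fails with probability $O(e^{-\ell})$, so a union bound over the tasks costs $O(e^{-t})$.

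\subsubsection{The map $F$}

By \cite{KL}, the empirical second-moment matrix $\hat\Sigma$ of $j$ rows satisfies, for $x\ge1$ and with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:KL}
\|\hat\Sigma-\Sigma\|\lesssim\|\Sigma\|\Big(\sqrt{\frac{r+x}j}+\frac{r+x}j\Big).
\end{equation}
Also $\||x_j|^2\|_{\psi_1}\lesssim\tr\Sigma$, so the trace of a block is at most $C\tr\Sigma$ with probability at least $1-e^{-k}$. By \eqref{eq:n} we may therefore work on the event
\begin{equation}\label{eq:blocks}
\|\hat\Sigma_l-\Sigma\|\le\gamma/200,\qquad\tr\hat\Sigma_l\lesssim\tr\Sigma,\qquad l=0,1,2.
\end{equation}
We condition on block 0 of every related task, and assume that these blocks satisfy \eqref{eq:blocks}. Expectations below are over blocks 1 and 2, which are not conditioned on any event.

We have $\mu_K-\mu_{K+1}\ge\gamma/2$, and hence $|L(A)|\le2|A|/\gamma$ for antisymmetric $A$. It follows that there are matrices $A_u$, linear in $u\in H$, with
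\begin{equation}\label{eq:B}
\ip{u,B(x,y)}=x^TA_uy,\qquad\|A_u\|_F\le4|u|/\gamma,\qquad|B(x,y)|\le4|x||y|/\gamma .
\end{equation}
On \eqref{eq:blocks}, the second term of \eqref{eq:F} is $\frac1{25}$-Lipschitz. A Lipschitz scalar function keeps its constant when applied to symmetric matrices in the Frobenius norm, so the third term is $\frac1{20}$-Lipschitz. Thus $F$ is $\frac1{10}$-Lipschitz.

Let $E=P-\hat P$. The Davis--Kahan bound $\|E\|\le2\|\hat\Sigma_0-\Sigma\|/\gamma$ shows that $h(E)=E^2$. Expanding $E^2=P+\hat P-P\hat P-\hat PP$ and using the definition of $L$, we find
\[
(I-2\hat P)E^2=\hat PE\hat P+\hat P_\perp E\hat P_\perp,\qquad-L([\hat\Sigma_0,P])=\hat PE\hat P_\perp+\hat P_\perp E\hat P .
\]
The two right sides add up to $E$. Therefore
\begin{equation}\label{eq:xi}
\xi=F(P)-P=L([\hat\Sigma_1,P])=\frac1k\sum_jB(x_j,Px_j)=\frac1k\sum_jB(P_\perp x_j,Px_j).
\end{equation}
The summands are independent, and they are centered because $[\Sigma,P]=0$.

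\subsubsection{Models II and III}

For $\Sigma',\Sigma''\succeq0$, let $\Kc(\Sigma',\Sigma'')$ be the operator on $H$ with quadratic form $u\mapsto k^{-1}\tr(A_u^T\Sigma'A_u\Sigma'')$. By \eqref{eq:B},
\begin{equation}\label{eq:K}
\nu\big(\Kc(\Sigma',\Sigma'')\big)\lesssim\frac{\|\Sigma'\|\|\Sigma''\|+\tr\Sigma'\tr\Sigma''/\beta}{n\gamma^2}.
\end{equation}
Write $\Sigma_\perp=P_\perp\Sigma P_\perp$. The vectors $P_\perp x_j$ and $Px_j$ are independent. Given $(Px_j)_j$, the vector $\xi$ is therefore centered Gaussian with covariance $W=\Kc(\Sigma_\perp,P\hat\Sigma_1P)$. This gives (H3).

Next,
\[
\sum_{j,l}z^\circ_{jl}\otimes z^\circ_{jl}=\Kc(P_\perp\Omega P_\perp,P\hat\Sigma_1P),
\]
and in both models the conditional mean of this operator given block 1 is $W$. Gaussian integration by parts gives $\E[f(\xi)\xi]=\E[W\nabla f(\xi)]$, and (H1) follows.

The variable in (H2) is a nonnegative polynomial of degree at most four in Gaussian variables. Its $L^3$ norm is thus at most a constant times its mean, which is $2\ip{\Kc(\Sigma_\perp,P\Sigma P),N}$. By \eqref{eq:K} this is $O(s^2)$; in Model III we use $\Sigma_\perp=P_\perp$. On \eqref{eq:blocks}, the same inequality gives $\nu(W),\nu(z^\circ)\lesssim s^2$.

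Finally, let $D=\bar q-P$, so that $|D|\le|q-P|$. Then
\[
k\big(Z_{jl}(q)-z^\circ_{jl}\big)=-B(D\Omega^{1/2}e_l,\bar qx_j)+B(P_\perp\Omega^{1/2}e_l,Dx_j).
\]
By \eqref{eq:B}, \eqref{eq:blocks} and $\|\bar q\|\le1$,
\[
\sum_{j,l}|Z_{jl}(q)-z^\circ_{jl}|^2\lesssim\frac{\|\Omega\|\tr\hat\Sigma_1+\|\hat\Sigma_1\|\tr\Omega}{n\gamma^2}\,|D|^2\lesssim\frac{\kappa^2r}n|q-P|^2 .
\]
So \eqref{eq:E} and (H2) hold when $C_0$ and $C_1$ are large.

\subsubsection{Model I}

By scaling, assume $\|\Sigma\|=1$, so that $1/\gamma\le\kappa$. By \eqref{eq:xi}, $\xi=\sum_jz_j^\circ$. Hence
\[
\Tc_{\xi,z^\circ}f=\sum_jz_j^\circ f(\xi-z_j^\circ).
\]
Each $z_j^\circ$ is centered and independent of $\xi-z_j^\circ$, which proves (H1).

For a unit $u$, \eqref{eq:B} gives
\begin{equation}\label{eq:zj}
|\ip{u,z_j^\circ}|\le|A_u^Tx_j||Px_j|/k,\qquad|z_j^\circ|\le4\kappa|x_j||Px_j|/k .
\end{equation}
By Minkowski's inequality, the $L^{12}$ norms of $|A_u^Tx_j|$, $|Px_j|$ and $|x_j|$ are at most $C\kappa$, $C\sqrt K$ and $C\sqrt r$. Decomposing $N-I/r$ into rank-one terms, we get $\||z_j^\circ|_N^2\|_{L^3}\lesssim K\kappa^2/k^2$. The Marcinkiewicz--Zygmund inequality in a Hilbert space states that $\||\xi|_N^2\|_{L^3}\lesssim\|\sum_j|z_j^\circ|_N^2\|_{L^3}$, so (H2) follows.

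By \eqref{eq:exp}, (H3) holds with $W=\sum_j(z_j^\circ\otimes z_j^\circ+\E\,z_j^\circ\otimes z_j^\circ)$, and $\nu(W)\le\nu(z^\circ)+Cs^2$. It remains to check the last two conditions in \eqref{eq:E}.

For a projector $A$ and $x>0$, we have $|Ax_j|^2\lesssim\tr(A\Sigma)+x$ with probability at least $1-e^{-x}$ \cite{HKZ}. Thus the variables
\[
w_j=(|Px_j|^2-CK)_++(|x_j|^2-Cr)_+
\]
satisfy $\|w_j\|_{\psi_1}\lesssim1$. Put $\ell'=C(\ell+\log n)$ and $\Lambda=n+(r+\ell)\ell'$. With probability $1-O(e^{-\ell})$,
\begin{equation}\label{eq:w}
\max_jw_j\le\ell',\qquad\sum_jw_j\lesssim n,\qquad\sum_jw_j^2\lesssim\Lambda .
\end{equation}
For the last bound, apply Markov's inequality to the truncated sum, using
\[
\E\exp\big(cw_j^2\mathbf 1\{w_j\le\ell'\}/\ell'\big)\le1+\frac c{\ell'}\E\big[w_j^2e^{cw_j}\big]\le1+\frac C{\ell'} .
\]

Apply \eqref{eq:KL} to every nonempty $J\subseteq[k]$ with $x=\ell+2|J|\log(ek/|J|)$. With probability at least $1-e^{-\ell}$, for all $J$ and all $v\ge0$,
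\[
\Big\|\sum_{j\in J}x_jx_j^T\Big\|\lesssim r+\ell+|J|\log\frac{ek}{|J|}\le r+\ell+v|J|+ke^{-v}.
\]
Take $J=\{j:w_j>v\}$ and integrate over $v\in[0,\ell']$. By \eqref{eq:w}, this gives $\|\sum_jw_jx_jx_j^T\|\lesssim\Lambda$. Consequently,
\[
\Big\|\sum_j|Px_j|^2x_jx_j^T\Big\|\lesssim Kn+\Lambda,\qquad\sum_j|x_j|^2|Px_j|^2\lesssim Krn+\Lambda,\qquad\Big\|\sum_j|x_j|^2x_jx_j^T\Big\|\lesssim rn+\Lambda .
\]
The first two bounds and \eqref{eq:zj} yield $\nu(z^\circ)\lesssim\kappa^2(Kn+\Lambda)/n^2\lesssim s_*^2$. The third bound, \eqref{eq:n} and $\ell'\lesssim n$ yield
\[
\sum_j|Z_j(q)-z_j^\circ|^2\lesssim\frac{\kappa^2}{n^2}\sum_j|x_j|^2|(q-P)x_j|^2\lesssim\frac{\kappa^2(rn+\Lambda)}{n^2}|q-P|^2\lesssim\frac{|q-P|^2}{C_0}.
\]
So \eqref{eq:E} holds when $C_0$ and $C_1$ are large.

\subsubsection{Completion of the proof}

In each model, (H1)--(H3) hold conditionally on the blocks 0, and $\Ec$ has conditional probability $1-O(e^{-t})$. Proposition \ref{prop:agg} therefore bounds $\max_{\Sc}|\tilde A_i-P_i|$. Since $\tilde P_i$ is a rank-$K$ projector nearest to $\tilde A_i$, we have $|\tilde P_i-P_i|\le2|\tilde A_i-P_i|$. The theorem follows.\qed

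\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}

For (i), it suffices to prove the bound separately for each of
\[
s\sqrt{\beta/m},\qquad\delta\wedge s\sqrt\beta,\qquad\delta\wedge s\sqrt{\log m},\qquad\epsilon s .
\]
We use the following case of \cite[Theorem 2.5]{Tsy}. Suppose that $\Pb_0,\dots,\Pb_J$, $J\ge2$, have parameters at pairwise distance at least $\Delta$, and that $\KL(\Pb_j|\Pb_0)\le(\log J)/16$ for all $j$. Then every estimator has error at least $\Delta/2$ with probability at least $1/4$ under some $\Pb_j$.

In Model III, the divergence between two tasks with projectors $P,P'$ is $\|P-P'\|_F^2/(4s^2)$. Model II contains Model III in dimension $\lfloor r\rfloor$, padded with zeros, with $\sigma=1/(\kappa-1)$. This submodel has $s^2\asymp\kappa^2/n$ and $\beta\asymp Kr$, so the result for Model II follows from that for Model III. Model I contains Model II and has the same value of $s^2\beta$, so it inherits the first two terms.

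\paragraph{The first two terms in Model III.}
We use a local packing, as in single-task PCA \cite{VL}. For $X\in\R^{(d-K)\times K}$, let $P(X)$ be the projector onto the graph of $X$. Then
\[
\|P(X)-P(Y)\|_F=\sqrt2\,\big\|(I+YY^T)^{-1/2}(X-Y)(I+X^TX)^{-1/2}\big\|_F,
\]
which is of order $\|X-Y\|_F$ when $\|X\|,\|Y\|\le1$.

At least half of all sign matrices of this shape have operator norm at most $C\sqrt d$. By Hoeffding's inequality, a Hamming ball of radius $\beta/4$ contains at most a fraction $e^{-\beta/8}$ of all sign matrices. A greedy choice, starting from a pair $\pm E$, gives sign matrices $E_1,\dots,E_J$ of norm at most $C\sqrt d$, with $J\ge\max(2,e^{\beta/8}/2)$ and pairwise Frobenius distances at least $\sqrt\beta$. Thus $\log J\gtrsim\beta$. Put $E_0=0$.

By \eqref{eq:n}, $s^2d\le1$, so $\|xE_j\|\le1$ whenever $x\le cs$. Giving all tasks the projector $P(xE_j)$ with $x=cs/\sqrt m$ proves the first term. Giving task 1 the projector $P(xE_j)$ with $x=c(s\wedge\delta/\sqrt\beta)$, and all other tasks $P(0)$, proves the second.

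\paragraph{Two close distributions.}
We claim that in Models I and III, for every $\Delta\le cs\sqrt{1+\log m}$, there are admissible row distributions $\mu_\pm$ whose projectors satisfy
\begin{equation}\label{eq:pair}
\|P_+-P_-\|_F=\Delta,\qquad\KL(\mu_+^{\otimes n}\,|\,\mu_-^{\otimes n})\lesssim\Delta^2/s^2 .
\end{equation}
In Model III, \eqref{eq:n} gives $\Delta\le1$, and it suffices to rotate one eigenvector. In Model I, work in $\R^{2K}$ and put
\[
D=\begin{pmatrix}I_K&0\\0&-I_K\end{pmatrix},\qquad A=\begin{pmatrix}0&I_K\\I_K&0\end{pmatrix}.
\]
For $0\le x\le1/\kappa$ define
\[
\mu_\pm=\frac{1\pm x}2\,\mathcal N\Big(0,I+\frac D\kappa+\frac A2\Big)+\frac{1\mp x}2\,\mathcal N\Big(0,I+\frac D\kappa-\frac A2\Big).
\]
We have $D^2=A^2=I$ and $DA=-AD$. So the covariance $I+D/\kappa\pm xA/2$ has eigenvalues $1+\varrho$ and $1-\varrho$, each of multiplicity $K$, where $\varrho^2=\kappa^{-2}+x^2/4$. Its condition number is $(1+\varrho)/(2\varrho)\le\kappa$, and its effective rank is at most $2K\le r$. In any unit direction, each Gaussian component has variance at most $1.6$ and the mixture has variance at least $0.7$. Hence $\mu_\pm$ are subgaussian with $M=3$.

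The projectors are $P_\pm=\frac12\big(I+(D/\kappa\pm xA/2)/\varrho\big)$, so $\|P_+-P_-\|_F\asymp\sqrt K\kappa x$. By data processing, $\KL(\mu_+|\mu_-)$ is at most the divergence between the mixing weights, which is $O(x^2)$. Since \eqref{eq:n} gives $\Delta\le c\sqrt K$, a suitable $x$ yields \eqref{eq:pair}.

\paragraph{The third term.}
Let $m\ge2$ and $\Delta=\delta\wedge cs\sqrt{\log m}$. Under $\Pb_0$ all tasks follow $\mu_-$. Under $\Pb_j$, $j\in[m]$, task $j$ follows $\mu_+$ instead. These hypotheses are $\Delta$-separated in the maximum error, and $\KL(\Pb_j|\Pb_0)\le(\log m)/16$ for small $c$.

\paragraph{The fourth term.}
Take $\Delta=c\epsilon s$. By Pinsker's inequality, $\mu_+^{\otimes n}$ and $\mu_-^{\otimes n}$ are within total variation distance $\epsilon'=\epsilon/8$. As in \cite{CGR}, there are then laws $Q_\pm$ with
\[
(1-\epsilon')\mu_+^{\otimes n}+\epsilon'Q_+=(1-\epsilon')\mu_-^{\otimes n}+\epsilon'Q_- .
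\]
Indeed, $(1-\epsilon')\max(\mu_+^{\otimes n},\mu_-^{\otimes n})$ has mass at most one and can be completed to a probability measure. Draw the tasks independently from this common mixture. For one of the two signs, $\|\check P_1-P_\pm\|_F\ge\Delta/2$ with probability at least $1/2$. In the representation with that sign, task 1 is an outlier with probability at most $1/8$. By Markov's inequality, there are more than $\epsilon m$ outliers with probability at most $1/8$. So there is an admissible set $\Sc\ni1$, conditionally on which the error is at least $\Delta/2$ with probability at least $1/4$. This proves (i).

\paragraph{Proof of (ii).}
Let $w=\epsilon/(8n)$ and $x=w\log(1/w)$. By \eqref{eq:n}, $x\le1/(10\kappa)$. In $\R^{2K}$, let $\mu_\pm$ be the mixture that gives weight $1-w$ to $\mathcal N(0,I+D/\kappa)$, and weight $w/2$ each to the point $\sqrt{\log(1/w)}\,(e_1\pm e_{K+1})$ and to its negative.

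If $X\sim\mu_\pm$ and $|u|=1$, then $\E\exp(\ip{u,X}^2/5)\le\sqrt2+w^{3/5}\le2$ and $\E\ip{u,X}^2\ge21/32$. So these laws are subgaussian with $M=3$. Their covariances are
\[
(1-w)(I+D/\kappa)+x(e_1\pm e_{K+1})(e_1\pm e_{K+1})^T .
\]
By Weyl's inequality the gap is at least $3/(2\kappa)$ and the norm is at most $3/2$, so Assumption \ref{as:dist} holds. The two projectors differ only in the plane of $e_1$ and $e_{K+1}$, where diagonalization gives
\[
\|P_+-P_-\|_F=\frac{\sqrt2\,x}{\sqrt{(1-w)^2\kappa^{-2}+x^2}}\gtrsim\frac{\epsilon\kappa\log(n/\epsilon)}n .
\]
The total variation distance between $\mu_+^{\otimes n}$ and $\mu_-^{\otimes n}$ is at most $nw=\epsilon/8$. The argument for the fourth term now proves (ii).\qed

\end{document}
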